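\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}

\newcommand\C{{\mathbb C}}
\newcommand\PP{{\mathbb P}^1}
\newcommand\T{{\mathcal T}}
\newcommand\Kb{\overline K}
\newcommand\fP{{\mathfrak P}}
\newcommand\fp{{\mathfrak p}}
\newcommand\hh{\hat h}
\newcommand\eps{\varepsilon}
\newcommand\aut{\operatorname{Aut}}
\newcommand\gal{\operatorname{Gal}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Hausdorff dimension of arboreal Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a rational function with an infinite critical orbit. We work over the function field of a complex curve, with $f$ not isotrivial, or over a number field, where we assume the $abc$ conjecture. The Galois group of the iterated preimages of a point $\alpha$ acts on a rooted tree, and is expected to be large.

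We prove that its Hausdorff dimension is positive unless $\alpha$ has a finite backward orbit. It equals the dimension for a generic point exactly when $\alpha$ is not postcritical and $(\alpha,\alpha)$ lies on no periodic curve of $f\times f$ other than the diagonal. The degree of $f$ is arbitrary, and nothing is assumed about the irreducibility of its iterates.
\end{abstract}
\maketitle

\section{Introduction}
The Hausdorff dimension of a group acting on a rooted tree can often be computed when the group has a recursive description. Siegenthaler~\cite{Sie} did this for spinal groups on the binary tree, and Pink~\cite{Pink1,Pink2} for the generic iterated Galois groups of quadratic maps. No such description is available for the Galois group $H(\alpha)$ of the iterated preimages of a given point $\alpha$ under a rational function $f$. This group lies in the generic group $A$ of $f$. By analogy with Serre's open image theorem, it is expected to be large in $A$ unless the dynamics prevents it~\cite{BJ,Jones}.

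To our knowledge, criteria of this kind have been proved only for special classes of maps, notably quadratic, cubic and unicritical polynomials~\cite{GNT,BT,BDGHT}; see~\cite{Radi} for a recent account. These criteria give finite index. Over number fields they rest on the $abc$ conjecture or on Vojta's conjecture. They also need the number of irreducible factors of $f^n(x)-\alpha$ to stay bounded, which is itself conjectural in general~\cite{JL}.

We answer the question, at the level of Hausdorff dimension, for all rational functions with an infinite critical orbit. We determine exactly when $H(\alpha)$ has positive dimension and when it has the dimension of $A$. The result is unconditional for non-isotrivial maps over complex function fields. Over number fields it is conditional on $abc$, and postcritically finite maps are not covered. We do not prove finite index, which can fail under our hypotheses.

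As in~\cite{GNT,BT2}, we use $abc$ to produce newly ramified primes. The new step is to show that their inertia groups are equidistributed, which replaces the irreducibility hypothesis. We prove this with auxiliary polynomials, in the spirit of logarithmic equidistribution for small points~\cite{CLT}.

Section~\ref{sec_hd} collects what we need about Hausdorff dimension, and Section~\ref{sec_groups} introduces the groups. Theorem~\ref{th_main} is stated in Section~\ref{sec_main} and proved in Section~\ref{sec_pr}. In between, Section~\ref{sec_formula} derives an explicit formula for the dimension, and Section~\ref{sec_index} gives a group of full dimension and infinite index.

\section{Hausdorff dimension}\label{sec_hd}
Let $\T$ be the tree of finite words over an alphabet with $d\geq2$ letters. For $G\leq\aut\T$, write $G_n$ for the group induced on the first $n$ levels. If $G$ is closed, then by~\cite{BS}
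\[
\dim_HG=\frac{d-1}{\log d!}\,\liminf_{n\to\infty}\frac{\log|G_n|}{d^n}.
\]
For a vertex $v$, the automorphism $v*g$ acts as $g$ on the subtree at $v$ and trivially elsewhere. The group $G$ is \emph{self-similar} if it contains all sections of its elements. In that case $|G_{n+1}|\leq d!\,|G_n|^d$, so the lower limit above is a limit. We will use a result of Fari\~na-Asategui.

\begin{theorem}[{\cite[Theorem C]{FA}}]\label{th_normal}
Let $G\leq\aut\T$ be closed, self-similar, level-transitive and of positive dimension. If $M\neq1$ is a closed normal subgroup, then $\log|M_n|/\log|G_n|\to1$.
\end{theorem}

\section{Arboreal Galois groups}\label{sec_groups}
Let $K$ be a number field or the function field of a complex curve. Let $f\in K(x)$ have degree $d\geq2$, and write $f^n$ for its iterates. We denote by $h$ the Weil height and by $\hh$ the canonical height, so that $\hh=h+O(1)$ and $\hh\circ f=d\hh$. \emph{Throughout the article we assume that some critical point of $f$ has positive canonical height.} Over a number field this says that $f$ has an infinite critical orbit. Over a function field it says that $f$ is neither isotrivial nor a Latt\`es map, by~\cite{Baker} and Thurston's rigidity theorem~\cite{DH}.

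Let $P_n$ be the set of critical values of $f^n$, and let $P=\bigcup_nP_n$ be the \emph{postcritical set}. It is a finite union of forward orbits, so $|P\cap f^{-n}(\alpha)|$ is bounded independently of $n$ and $\alpha$. A point is \emph{exceptional} if its backward orbit is finite. For a finite set $\Sigma\subset\PP(K)$ we put $K_n(\Sigma)=K(f^{-n}(\Sigma))$.

The iterated preimages of a transcendental element $t$ form a $d$-regular rooted tree. Let $A$ and $G$ be their Galois groups over $K(t)$ and $\Kb(t)$. For each $x\in f^{-1}(t)$, choose a $\Kb$-automorphism $\tau_x$ of $\overline{K(t)}$ sending $t$ to $x$, and label the vertex $\tau_{x_1}\cdots\tau_{x_n}(t)$ by the word $x_1\dots x_n$. Then $G\trianglelefteq A$ become closed, self-similar, level-transitive subgroups of $\aut\T$. Moreover, at any vertex, every element of $G$ occurs as the section of an element of $G$ fixing that vertex.

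Specializing $t$ gives
\begin{equation}\label{eq_upper}
[K(\beta,f^{-n}(\beta)):K(\beta)]\leq|A_n|\qquad\text{for all }\beta\in\PP(\Kb).
\end{equation}
If $\alpha\in\PP(K)\setminus P$, specialization identifies the tree of preimages of $\alpha$ with $\T$, and $\gal(\bigcup_nK_n(\alpha)/K)$ with a closed subgroup $H(\alpha)$ of $A$.

Replacing $K$ by a finite extension changes $\log[K_n(\Sigma):K]$ and $\log|A_n|$ by bounded amounts. We do this freely, and assume that the critical points are rational over $K$.

Take a critical point of positive height. Choose $p_0\in P$ in its orbit, beyond all critical points on this orbit and all points where another critical orbit joins it. Put $p_j=f^j(p_0)$. No $p_j$ is critical, and $p_j$ is the only critical or postcritical preimage of $p_{j+1}$. By induction, for all $j\geq1$ and $r\geq0$,
\begin{equation}\label{eq_far}
p_j\notin P_j,\qquad P\cap f^{-j}(p_{j+r})=\{p_r\}.
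\end{equation}
Let $N\leq G$ be the closed subgroup generated by all inertia groups above $t=p_0$, and let $M$ be the closure of $[N,N]$. Both are normal in $A$.

\begin{lemma}\label{lem_N}
We have $v*N\leq G$ for every vertex $v$. There is $\lambda>0$ such that $d^{-n}\log|A_n|$, $d^{-n}\log|N_n|$ and $d^{-n}\log|M_n|$ all converge to $\lambda$.
\end{lemma}
\begin{proof}
By~\eqref{eq_far}, an inertia generator above $p_j$ fixes level $j$. Its sections on that level generate inertia groups above the points of $f^{-j}(p_j)$, so they are trivial except for the one belonging to $p_0$. Conjugating gives the first claim. Since $p_0\in P$ we have $N\neq1$, and therefore $\dim_HA>0$.

Let $g\in N$ move a vertex $v$. The element $[v*g,vv*g]$ is non-trivial and supported below $v$, so it does not commute with $g$. It lies in $N$, since $[[g,a],b]=[a,b]$ for all $a,b\in G$ supported below $v$. Hence $M\neq1$, and Theorem~\ref{th_normal} applies to $N$ and $M$.
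\end{proof}

\section{Main theorem}\label{sec_main}
Let $\Phi=f\times f$ act on $\PP\times\PP$, and let $\Delta$ be the diagonal. An irreducible curve $Z$ over $\Kb$ is \emph{periodic} if $\Phi^r(Z)=Z$ for some $r\geq1$. A \emph{fibre} is a horizontal or vertical line.

\begin{definition}
A non-empty finite set $\Sigma\subset\PP(K)$ is \emph{special} if it meets $P$, or if $\Sigma\times\Sigma$ meets a periodic curve other than $\Delta$. A point $\alpha$ is special if $\{\alpha\}$ is.
\end{definition}

A periodic point is special, because the graph of an iterate of $f$ is a periodic curve. So is a fixed point of a non-trivial M\"obius transformation that commutes with $f$. These are the obstructions depending on $\alpha$ in Jones's conjecture for quadratic maps~\cite[Conjecture 3.11]{Jones}.

\begin{theorem}\label{th_main}
Let $K$ and $f$ be as in Section~\ref{sec_groups}. If $K$ is a number field, assume the $abc$ conjecture for all number fields.
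\begin{enumerate}
\item[(a)] For $\alpha\in\PP(K)$, we have $\liminf_nd^{-n}\log[K_n(\alpha):K]>0$ if and only if $\alpha$ is not exceptional.
\item[(b)] If $\Sigma$ is not special, then $\displaystyle\lim_{n\to\infty}\frac{\log[K_n(\Sigma):K]}{\log|A_n|}=|\Sigma|$.
\item[(c)] If $\Sigma$ is special, then the upper limit of this ratio is less than $|\Sigma|$.
\end{enumerate}
\end{theorem}

The hypotheses of the theorem remain in force from now on. The case of one point is our main goal.

\begin{corollary}\label{cor_dim}
Let $\alpha\in\PP(K)\setminus P$. Then $\dim_HH(\alpha)>0$. We have $\dim_HH(\alpha)=\dim_HA$ if and only if $\Delta$ is the only periodic curve through $(\alpha,\alpha)$.
\end{corollary}

The case of two points is an analogue of the isogeny theorem.

\begin{corollary}
Let $\alpha,\beta\in\PP(K)$ be non-special points. If $K_n(\alpha)=K_n(\beta)$ for infinitely many $n$, then $(\alpha,\beta)$ lies on a periodic curve.
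\end{corollary}
\begin{proof}
Otherwise $\alpha\neq\beta$ and $\{\alpha,\beta\}$ is not special. Then (b) contradicts~\eqref{eq_upper}.
\end{proof}

\section{A formula for the dimension}\label{sec_formula}
When $f$ has only the obvious periodic curves, Theorem~\ref{th_main} gives the dimension at special points as well.

\begin{theorem}\label{th_formula}
Suppose that every periodic curve is a fibre, the graph of some $f^i$ with $i\geq0$, or the transpose of such a graph. Let $\alpha\in\PP(K)$ have exact period $\rho$, with $\rho=\infty$ if $\alpha$ is not periodic. Then
\[
\lim_{n\to\infty}\frac{\log[K_n(\alpha):K]}{\log|A_n|}=\left(1-\frac1{d^{\rho}}\right)\lim_{r\to\infty}\frac{|f^{-r}(\alpha)|}{d^r}.
\]
\end{theorem}
\begin{proof}
Put $B_r=f^{-r}(\alpha)$ if $\rho=\infty$, and $B_r=f^{-r}(\alpha)\setminus f^{-(r-\rho)}(\alpha)$ for $r\geq\rho$ otherwise. Then $|B_r|/d^r$ tends to the right-hand side, and $B_n=f^{-(n-r)}(B_r)$ for $n\geq r$. If $\rho$ is finite, every point of $f^{-n}(\alpha)$ is a forward image of a point of $B_n$, apart from a finite set independent of $n$. By~\eqref{eq_upper} and Lemma~\ref{lem_N}, the upper limit of the ratio on the left is therefore at most $|B_r|/d^r$.

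Suppose that $\beta$ and $f^i(\beta)$ both lie in $B_r$, with $i\geq1$. Then $f^i(\alpha)=\alpha$, so $\rho$ divides $i$. Thus $f^{r-\rho}(f^i(\beta))=\alpha$, which contradicts $f^i(\beta)\in B_r$. In particular $B_r$ contains no periodic point, and $B_r\setminus P$ is empty or non-special. By Theorem~\ref{th_main}(b) over $K(B_r)$, the lower limit of the ratio is at least $|B_r\setminus P|/d^r$. Since $|B_r\cap P|$ is bounded, the two estimates agree as $r\to\infty$.
\end{proof}

\begin{example}
Let $d\geq4$. Suppose that $f$ has $2d-2$ distinct critical values with infinite, pairwise disjoint orbits, and that no non-trivial M\"obius transformation commutes with an iterate of $f$. Then $A=\aut\T$ by~\cite{JKMT}, and the hypothesis on periodic curves holds by~\cite{Pak}. For $\alpha\notin P$ we obtain
\[
\dim_HH(\alpha)=1-d^{-\rho}.
\]
In particular the dimension is $1$ for every $\alpha$ that is neither periodic nor postcritical.
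\end{example}

\section{A full-dimensional group of infinite index}\label{sec_index}
The equality of dimensions in Corollary~\ref{cor_dim} cannot be strengthened to finite index without further hypotheses.

\begin{proposition}
Let $K=\C(s)$ and $f(x)=(x^2+sx)^2$. Then $\dim_HH(1)=\dim_HA$, but $H(1)$ has infinite index in $A$.
\end{proposition}
\begin{proof}
The critical points $0$, $-s$ and $\infty$ are mapped to the fixed points $0$ and $\infty$. The $n$th iterates of the critical point $-s/2$ and of the point $1$ are polynomials in $s$, of degrees $4^n$ and $2\cdot4^{n-1}$. So both points have positive height, and $1\notin P$.

By~\cite[Theorem 6.24]{MS}, a periodic curve through $(1,1)$ is, up to transposition, the graph of a polynomial $g$ that commutes with an iterate of $f$ and fixes $1$. If $\deg g\geq2$, then $f$ and $g$ have the same preperiodic points, which is impossible. If $\deg g=1$, then $g$ also fixes $-s/2$, the barycentre of every finite fibre of every iterate of $f$. So $g$ is the identity, and the point $1$ is not special.

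The field $K(f^{-1}(t))$ contains $\sqrt t$, and two points of $f^{-1}(t)$ have product $-\sqrt t$. Applying induction to these two points shows that $K(f^{-n}(t))$ contains $t^{1/2^n}$. The place $t=1$ splits completely in $K(t^{1/2^n})$. Hence the index of $H(1)$ is at least $2^n$ for every $n$.
\end{proof}

\section{Proof of the main theorem}\label{sec_pr}
We construct many inertia elements with small support, and then separate their supports by taking commutators.

A \emph{prime} of $K$ is a non-archimedean place. For a place $\fP$ of $\Kb$ above a prime $\fp$, normalize $v_\fP=-\log|\cdot|_\fP$ to take the value $1$ on a uniformizer of $\fp$, and let $I_\fP\leq\gal(\Kb/K)$ be the inertia group. The set of all places of $\Kb$ carries a Galois-invariant measure $\nu$ for which
\[
\int\log|x|_\fP\,d\nu=0\quad(x\in\Kb^\times),\qquad h(x_0:\dots:x_r)=\int\log\max_i|x_i|_\fP\,d\nu.
\]
The \emph{mass} of a set of primes is the measure of the set of places above them.

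For $x,x'\in\PP(\Kb)$, let $v_\fP(x,x')\geq0$ be minus the logarithm of their chordal distance. We write $x\equiv x'$ if it is positive. For $x\neq x'$, integration over the non-archimedean places gives
\begin{equation}\label{eq_liouville}
\int v_\fP(x,x')\,d\nu\leq h(x)+h(x')+O(1).
\end{equation}

Call a prime \emph{good} if $f$ has good reduction there, and the critical points of the reduction are the reductions of the critical points. Almost all primes are good. Above a good prime, $f$ does not increase distances, and the reduction of a fibre of $f^n$ is the corresponding fibre of the reduction. Consequently:
\begin{itemize}
\item[(R)] If $x$ is fixed by $I_\fP$ and is congruent to no point of $P_n$, then the points of $f^{-n}(x)$ are pairwise incongruent, and $I_\fP$ fixes each of them.
\end{itemize}

We rely on two Diophantine results. The first is due to Yamanoi~\cite{Yam} for function fields, and follows from $abc$ for number fields. See~\cite[Sections 3 and 4]{GNT} for both cases. It is our only use of $abc$.

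\begin{theorem}\label{th_abc}
Let $E\subset\PP(\Kb)$ be finite and Galois-stable, and let $\eps>0$. For $x\in\PP(K)\setminus E$, the primes at which $x$ is congruent to a point of $E$ have mass at least $(|E|-2-\eps)h(x)-O(1)$.
\end{theorem}

The second is the dynamical Bogomolov theorem, proved in~\cite{GNY} for number fields and in~\cite{MaSc} for function fields. It applies because $f$ is not postcritically finite, and is not isotrivial in the function field case.

\begin{theorem}\label{th_bog}
Let $Z\subset\PP\times\PP$ be an irreducible curve that is not a fibre. If $Z$ contains a sequence of distinct points $(a_i,b_i)$ with $\hh(a_i)+\hh(b_i)\to0$, then $\Phi^r(Z)$ is periodic for some $r\geq0$.
\end{theorem}

The next lemma is the argument of~\cite{GNT}.

\begin{lemma}\label{lem_simple}
Let $\alpha\in\PP(K)\setminus P$. The primes $\fp$ with $v_\fp(p_m,\alpha)=1$ have mass at least $(1-o(1))d^m\hh(p_0)$ as $m\to\infty$.
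\end{lemma}
\begin{proof}
Fix $i\geq2$, and apply Theorem~\ref{th_abc} to $x=p_{m-i}$ and $E=f^{-i}(\alpha)$, which has $d^i$ points. The primes with $p_m\equiv\alpha$ then have mass at least $(1-3d^{-i})d^m\hh(p_0)-O(1)$. Counted with multiplicity, they have mass at most $d^m\hh(p_0)+O(1)$ by~\eqref{eq_liouville}. So those of multiplicity one have mass at least $(1-6d^{-i})d^m\hh(p_0)-O(1)$.
\end{proof}

We now bound how often a point of small height can be congruent to a fixed point. The exact constant $1/D$ in (i) is essential. Congruences on $Y$ refer to a model of $Y$, whose choice affects only finitely many primes.

\begin{lemma}\label{lem_small}
Let $\eps>0$.
\begin{enumerate}
\item[(i)] Let $\theta:Y\to\PP$ be a morphism of degree $D$ from a smooth irreducible projective curve over $\Kb$. Let $y\in Y(\Kb)$, and let $z$ be a local parameter at $y$. There are $\eta>0$, a finite set $S$ of primes and a finite set $Z\subset Y$ such that, if $\zeta\notin Z$ and $\hh(\theta(\zeta))<\eta$, then
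\[
\int_{\fP\nmid S,\ \zeta\equiv y}v_\fP(z(\zeta))\,d\nu\leq\frac{\hh(\theta(y))}{D}+\eps.
\]
\item[(ii)] Let $p,p'\in\PP(\Kb)$. There are $\eta>0$, a finite set $S$ of primes and a proper closed subset $Z\subset\PP\times\PP$ such that, if $(a,b)\notin Z$ and $\hh(a),\hh(b)<\eta$, then
\[
\int_{\fP\nmid S}\min\{v_\fP(a,p),v_\fP(b,p')\}\,d\nu\leq\eps.
\]
\end{enumerate}
Both integrals run over non-archimedean places only.
\end{lemma}
\begin{proof}
In (i) put $p=\theta(y)$. Choose the coordinate so that $p,p'\neq\infty$, and let $K'$ be a finite extension of $K$ over which all the data are defined. The local constants below depend only on the place of $K'$ under $\fP$.

Let $F=(F_0,F_1)$ be a homogeneous lift of $f$, and let $F^i=(F^i_0,F^i_1)$ be its iterates. The Green function $\gamma_\fP(x)=\lim_id^{-i}\log\|F^i(x,1)\|_\fP$ is continuous, and satisfies
\[
\bigl|\log\|F^i(x,1)\|_\fP-d^i\gamma_\fP(x)\bigr|\leq c_\fP,\qquad\int\gamma_\fP(x)\,d\nu=\hh(x).
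\]
Here $\|\cdot\|$ is the maximum norm, and $c_\fP=0$ above almost all primes. For a large integer $k$ and $J=(a_0,\dots,a_{k-1})\in\{0,\dots,d-1\}^k$, put
\[
B_J(x)=\prod_{i=0}^{k-1}F_0^i(x,1)^{a_i}F_1^i(x,1)^{d-1-a_i}.
\]
Such products of iterates also appear in~\cite{Baker2}. These $d^k$ polynomials are linearly independent, because the functions $\prod_if^i(x)^{a_i}$ form a basis of $\Kb(x)$ over $\Kb(f^k(x))$. With $L=d^k-1$, we have
\begin{equation}\label{eq_B}
\log|B_J(x)|_\fP\leq L\gamma_\fP(x)+kdc_\fP.
\end{equation}
Put $\mu=\lceil d^{k/2}\rceil$. Implied constants will not depend on $k$.

We use Siegel's lemma~\cite{BV,Thu} in the following form. Consider $R$ homogeneous linear equations over $K'$ in $R'>R$ unknowns, each with coefficient vector of height at most $h_0$. They have a non-zero solution of height at most $R(h_0+\log R')/(R'-R)+O(1)$.

(i) Choose a basis $e_1=1,e_2,\dots,e_D$ of $K'(Y)$ over $K'(\theta)$, consisting of functions regular at $y$. Expand $\theta$ and the $e_l$ as power series in $z$. They converge near $0$ at every place, and their coefficients are integral at almost all places of $K'$. So we can choose radii $r_\fP\leq1$ such that on the disc $|z|_\fP<r_\fP$ we have
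\[
|e_l|_\fP\leq C_\fP,\qquad\gamma_\fP(\theta)\leq\gamma_\fP(p)+\eps_\fP.
\]
We can arrange that $r_\fP=C_\fP=1$ and $\eps_\fP=0$ above almost all primes, and that $\int\eps_\fP\,d\nu\leq\eps/2$.

We look for a non-zero function $Q=\sum q_{l,J}\,e_lB_J(\theta)$ that vanishes to order at least $\mu$ at $y$. This imposes $\mu$ equations on $Dd^k$ unknowns. By Cauchy's estimates and~\eqref{eq_B}, each equation has height at most $L(\hh(p)+\eps/2)+O(\mu+k)$. Siegel's lemma gives a solution $q\neq0$ with
\[
h(q)\leq\mu\left(\frac{\hh(p)+\eps/2}{D}+o(1)\right)\qquad(k\to\infty),
\]
and $Q\neq0$ by linear independence.

Let $Z$ consist of the zeros of $Q$ and the poles of $\theta$ and of the $e_l$. Take $\zeta\notin Z$ with $u=\theta(\zeta)$ of canonical height less than $\eta=1/L$. At every place, $\log|Q(\zeta)|_\fP$ is at most
\[
\Lambda_\fP=\log\|q\|_\fP+\log\max_l|e_l(\zeta)|_\fP+L\gamma_\fP(u)+kdc_\fP,
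\]
to which we add $\log(Dd^k)$ at archimedean places. Since $h(u)$ is bounded, so is the height of $(e_l(\zeta))_l$. Therefore $\int\Lambda_\fP\,d\nu\leq h(q)+O(k)$.

There is a finite set $S$ of primes, independent of $\zeta$, outside which $\Lambda_\fP\geq0$ and $Q$ is an integral power series divisible by $z^\mu$. If $\fP\nmid S$ and $\zeta\equiv y$, we thus have $\log|Q(\zeta)|_\fP\leq\Lambda_\fP-\mu v_\fP(z(\zeta))$. By the product formula, the integral in (i) is at most $(h(q)+O(k))/\mu$. This proves (i) once $k$ is large.

(ii) We look for $Q=\sum q_{J,J'}B_J(x)B_{J'}(x')$ with multiplicity at least $\mu$ at $(p,p')$. There are at most $\mu^2$ equations in $d^{2k}$ unknowns, and by Cauchy's estimates each has height $O(d^k)$. So there is a solution with $h(q)=O(1)$. Let $Z$ be the union of $\{Q=0\}$ and the two lines at infinity, and let $\eta=1/L$. The same use of the product formula bounds the integral in (ii) by $O(k)/\mu$, which tends to $0$.
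\end{proof}

We next describe the inertia groups. Let $\Sigma\subset\PP(K)$ be a finite set without periodic or postcritical points, and put $V_m=f^{-m}(\Sigma)$. These sets are the levels of a forest of $d$-regular trees. Any given point lies in only finitely many of them, and the canonical heights of the points of $V_m$ tend to $0$.

Fix $W$ with $p_0\in P_W$. Let $\theta:Y\to\PP$ be the Galois closure of $f^W$ over $\Kb$. Its group is $G_W$, and we put $D=|G_W|$. There are $D/e$ points $y$ above $p_0$. Their stabilizers $I_y$ are cyclic of order $e\geq2$, and together they generate $N_W$. Choose a local parameter $z_y$ at each $y$, and put
\[
\kappa=e\,\hh(p_0)/D.
\]
The vertices of the first $W$ levels of $\T$ are functions on $Y$. For each $u\in V_m$ choose $\zeta_u\in\theta^{-1}(u)$. Evaluation at $\zeta_u$ identifies these levels with the first $W$ levels below $u$.

Let $j\geq1$, and put $s=|P_{j+W}|$. We will use a finite set $S$ of primes, which may depend on $W$ and $j$ but \emph{never on $m$}. We always take it so large that the following hold outside $S$.
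\begin{itemize}
\item The primes are good, and distinct points of $\Sigma\cup P_{j+W}\cup\{p_j\}\cup f^{-j}(p_j)$ are incongruent.
\item The curve $Y$, its vertex functions, the group $G_W$ and all $y$, $z_y$ are defined over an extension of $K$ that is unramified outside $S$.
\item The model of $Y$ is smooth and finite over $\PP$, and the points $y$ are incongruent. Each $z_y$ parametrizes the residue disc of $y$, and there $\theta-p_0$ is $z_y^e$ times a unit, in a coordinate with $p_0\neq\infty$.
\end{itemize}

For $m>j$, call a prime $\fp\notin S$ \emph{clean} if $v_\fp(p_m,\alpha)=1$ for some $\alpha\in\Sigma$, and no point of $\Sigma$ is congruent to a point of $P_{m-j}$. By (R), above a clean prime the points of $V_{m-j}$ are pairwise incongruent and fixed by inertia. For $u\in V_m$, let $\Omega(u,y)$ be the set of places above clean primes at which $\zeta_u\equiv y$. A \emph{partner} of $\fP\in\Omega(u,y)$ is a vertex $b\in V_{m-j}$, different from $f^j(u)$, that is congruent to a point of $P_{j+W}$. Each $\fP$ has at most $s$ partners.

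The last step in the next proof is the local computation behind Beckmann's specialization theorem~\cite{Beck}.

\begin{lemma}\label{lem_inertia}
Let $\fP\in\Omega(u,y)$ and $a=f^j(u)$. Then $v_\fP(z_y(\zeta_u))=1/e$. Down to level $m+W$, the group $I_\fP$ acts as $u*I_y$ below $a$, and trivially below every other vertex of $V_{m-j}$ that is not a partner of $\fP$.
\end{lemma}
\begin{proof}
The last assertion is (R). We have $u\equiv p_0$, so $a\equiv p_j$. By~\eqref{eq_far}, $a$ is congruent to no point of $P_j$. Thus the points of $f^{-j}(a)$ are incongruent and fixed by $I_\fP$. Each of them other than $u$ is congruent to a point of $f^{-j}(p_j)\setminus\{p_0\}$, and this set is disjoint from $P$. So $I_\fP$ acts trivially on the $W$ levels below it, by (R) again.

Since $I_\fP$ fixes $u$, the number $v_\fP(u,p_0)$ is a positive integer. It is at most $v_\fP(f^m(u),p_m)=1$, so it equals $1$. By Weierstrass preparation, the solutions of $\theta=u$ in the residue disc of $y$ are the $e$ roots of an Eisenstein polynomial in $z_y$ over the maximal unramified extension. They have valuation $1/e$, and $I_\fP$ permutes them transitively. They also form the $I_y$-orbit of $\zeta_u$. Since $G_W$ acts freely on $\theta^{-1}(u)$, the group induced by $I_\fP$ below $u$ is $I_y$.
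\end{proof}

Call $u\in V_m$ \emph{rich} if $\nu(\Omega(u,y))\geq\kappa/2$ for every $y$ above $p_0$.

\begin{proposition}\label{prop_rich}
For every $\eps>0$ there is $j$ with the following property. For each sufficiently large finite set $S$, and all $m$ large in terms of $S$, at least $(1-\eps)|V_m|$ vertices of $V_m$ are rich.
\end{proposition}
\begin{proof}
Put $\delta=\eps/(6D)$. By~\eqref{eq_liouville}, the primes at which a point of $\Sigma$ is congruent to a point of $P_{m-j}$ have mass at most $C_0d^{m-j}$, where $C_0$ depends only on $f$ and $\Sigma$. Choose $j$ with $C_0d^{-j}\leq\delta\hh(p_0)$. By Lemma~\ref{lem_simple}, for large $m$ the clean primes have mass at least $(1-2\delta)|V_m|\hh(p_0)$.

At a place above a clean prime, $p_0$ is congruent to some $u\in V_m$, and then $\zeta_u$ is congruent to some $y$. So the sets $\Omega(u,y)$ cover all these places. There are $|V_m|D/e$ pairs $(u,y)$, and hence the average of $\nu(\Omega(u,y))$ is at least $(1-2\delta)\kappa$.

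On the other hand, $v_\fP(z_y(\zeta_u))=1/e$ on $\Omega(u,y)$. Lemma~\ref{lem_small}(i) therefore gives $\nu(\Omega(u,y))\leq(1+\delta)\kappa$ for \emph{every} pair, once $S$ and then $m$ are large. It follows that the proportion of pairs with $\nu(\Omega(u,y))<\kappa/2$ is at most $6\delta$. So the proportion of vertices that are not rich is at most $6\delta D=\eps$.
\end{proof}

\begin{lemma}\label{lem_partner}
Suppose that $\Sigma$ is not special, and fix $j$ and $\eps>0$. For each sufficiently large finite set $S$, and all $m$ large in terms of $S$, the following holds. If $a,b\in V_{m-j}$ are distinct and $p'\in P_{j+W}$, then the places above clean primes at which $a\equiv p_j$ and $b\equiv p'$ have measure at most $\eps$.
\end{lemma}
\begin{proof}
We may fix $p'$. At the places in question $a$ and $b$ are fixed by inertia, so both valuations are at least $1$. Lemma~\ref{lem_small}(ii) thus settles all pairs $(a,b)$ outside a finite union of irreducible curves.

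Let $Z$ be one of these curves. We can ignore it unless it meets $V_l\times V_l$ for infinitely many $l$. In that case $Z$ is not a fibre, and by Theorem~\ref{th_bog} some $\Phi^r(Z)$ is periodic. For a suitable $l\geq r$, the periodic curve $\Phi^l(Z)$ meets $\Sigma\times\Sigma$, so it is $\Delta$. It belongs to the same cycle as $\Phi^r(Z)$, and therefore $\Phi^r(Z)=\Delta$.

Now let $(a,b)\in Z$, with $a\equiv p_j$ and $b\equiv p'$ above a clean prime. Then $f^r(a)=f^r(b)$, so $p_{j+r}\equiv f^r(p')$. If $S$ is large, this forces $p_{j+r}=f^r(p')$, and~\eqref{eq_far} gives $p'=p_j$. But then $a\equiv b$, which is impossible above a clean prime. So for pairs on $Z$ there are no such places.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_main}(b)]
A non-special set has no periodic or postcritical point, so the preceding results apply. Fix $W$ and $\eps>0$, and take $j$ from Proposition~\ref{prop_rich}. Choose $S$, and then $m$, so large that this proposition holds and that Lemma~\ref{lem_partner} holds with the bound $\kappa/(4s^2)$. Let $H=\gal(K_{m+W}(\Sigma)/K)$, which acts faithfully on the forest down to level $m+W$.

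Let $u\in V_m$ be rich. We claim that $u*M_W\leq H$. Let $R$ be the group of those $g\in N_W$ for which $u*g\in H$. Conjugation by $I_\fP$, for $\fP\in\Omega(u,y)$, shows that $I_y$ normalizes $R$. Hence $R$ is normal in $N_W$.

Take two points $y,y'$ above $p_0$, and any $\fP\in\Omega(u,y)$. It has at most $s$ partners. By Lemma~\ref{lem_partner}, the places in $\Omega(u,y')$ that share a partner with $\fP$ have measure at most $\kappa/4$. Since $u$ is rich, some $\fP'\in\Omega(u,y')$ shares no partner with $\fP$. Both $I_\fP$ and $I_{\fP'}$ fix $V_{m-j}$, and by Lemma~\ref{lem_inertia} their supports overlap only below $u$. So the image of $[I_\fP,I_{\fP'}]$ in $H$ is $u*[I_y,I_{y'}]$.

Thus the images of the groups $I_y$ in $N_W/R$ all commute with one another. They generate $N_W/R$, so $R\geq[N_W,N_W]=M_W$, as claimed.

The groups $u*M_W$ for different $u$ have disjoint supports. For all large $m$ we obtain
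\[
\log[K_{m+W}(\Sigma):K]\geq(1-\eps)\,|\Sigma|\,d^m\log|M_W|.
\]
Let $m\to\infty$, then $\eps\to0$, and then $W\to\infty$. Lemma~\ref{lem_N} gives
\[
\liminf_{n\to\infty}d^{-n}\log[K_n(\Sigma):K]\geq|\Sigma|\lambda.
\]
The matching upper bound follows from~\eqref{eq_upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_main}(a)]
If $\alpha$ is exceptional, the degrees are bounded. Otherwise $|f^{-n}(\alpha)|\to\infty$, while $f^{-n}(\alpha)$ contains at most one periodic point and boundedly many postcritical points. So some iterated preimage of $\alpha$ is neither periodic nor postcritical. After extending $K$, it suffices to prove the assertion for this preimage, which we call $\alpha$ again.

Apply Proposition~\ref{prop_rich} with $\Sigma=\{\alpha\}$ and $\eps=1/2$. At least half of the vertices $a\in V_{m-j}$ have a rich descendant. For each of them, Lemma~\ref{lem_inertia} provides an element $g_a\in\gal(K_{m+W}(\alpha)/K)$ that fixes $V_{m-j}$, acts non-trivially below $a$, and acts non-trivially below at most $s$ other vertices of $V_{m-j}$.

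Choose such vertices $a_1,a_2,\dots$ one at a time, so that $g_{a_1},\dots,g_{a_i}$ act trivially below $a_{i+1}$. This can be continued for at least $d^{m-j}/(2s+2)$ steps. Each step enlarges the group generated, so
\[
\log_2[K_{m+W}(\alpha):K]\geq d^{m-j}/(2s+2)
\]
for all large $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_main}(c)]
If $\Sigma$ meets $P$, then $|f^{-r}(\Sigma)|<|\Sigma|d^r$ for some $r$. By~\eqref{eq_upper} and Lemma~\ref{lem_N}, the upper limit is at most $|f^{-r}(\Sigma)|/d^r<|\Sigma|$.

Suppose now that $\Sigma\cap P=\emptyset$, so that $H=\gal(K_n(\Sigma)/K)$ is a subgroup of $A_n^\Sigma$. Let $Z\neq\Delta$ be a periodic curve through a point of $\Sigma\times\Sigma$. If $Z$ is a fibre, then $\Sigma$ contains a periodic point, and we replace $Z$ by the graph of an iterate of $f$. Let $\mathcal Z$ be the union of the curves in the cycle of $Z$. We may assume that it is defined over $K$. Let $D_0$ bound the degrees of its two projections.

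Let $Z_n\subset\mathcal Z$ be the component with $\Phi^n(Z_n)=Z$. On normalizations, the first projection $x$ satisfies $x\circ\Phi^n=f^n\circ x$, and $f^n$ is unramified above $\Sigma$. So $\Phi^n:Z_n\to Z$ has degree at least $d^n/D_0$, and its local degrees above $\Sigma\times\Sigma$ are at most $D_0$. Hence $\mathcal Z$ contains at least $d^n/D_0^3$ pairs $(a,b)$ with $a,b\in f^{-n}(\Sigma)$.

The group $N$ is infinite and normal in the level-transitive group $A$. Its orbits on a given level therefore have a common size, which tends to infinity with the level. Choose a level $l$ on which this size exceeds $D_0$.

Only boundedly many of our pairs satisfy $f^l(a)=f^l(b)$, because $\mathcal Z\cap\Delta$ is finite. Each vertex occurs in at most $2D_0$ pairs. So there is $c>0$ such that, for large $n$, we can select at least $cd^n$ pairs $(a_i,b_i)$ for which the vertices $w_i=f^l(b_i)$ are distinct from one another and from all the $f^l(a_k)$.

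By Lemma~\ref{lem_N}, the direct product $U=\prod_iw_i*N_l$ is a subgroup of $A_n^\Sigma$, and it fixes every $a_i$. An element of $H\cap U$ preserves $\mathcal Z$, so it sends $b_i$ to one of the at most $D_0$ points $b$ with $(a_i,b)\in\mathcal Z$. Thus $H\cap U$ projects onto a proper subgroup of each factor of $U$. This gives
\[
[A_n^\Sigma:H]\geq[U:H\cap U]\geq2^{cd^n},
\]
and (c) follows from Lemma~\ref{lem_N}.
\end{proof}

\end{document}
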